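# Exact Peak Spacing Laws in a Model for Addition Spectra in Quantum Dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro's checkerboard model for addition spectra is studied in the limit of a large dot, for an interaction parameter $U$ exceeding the disorder strength $W$. The joint limit law of the conductance peak spacings next to a magic number $N$ is derived. At fixed $U$ the added electrons occupy straight strings, one site wide. The spacings on either side of the magic number are then independent exponential variables, with an explicit scale of order $(\log\log N)^2/(\log N)^3$. For $U=N^\gamma$ an infinite sequence of different laws appears, and the expected Poisson and semi-Poisson distributions form only its first member. Both results rest on a sharp Faber–Krahn inequality for the mixed difference operator.

## 1. Introduction

The spacing $\Delta_2$ between Coulomb blockade peaks is the second difference of the ground state energy with respect to the number of electrons. Its measured distribution is too broad and too symmetric for the constant-interaction model (Sivan et al., 1996; Alhassid, 2000). Shapiro (2000) proposed to describe it by the level spacings of an Anderson model with a staggered potential $U$. His numerics, on 128 sites, show the distribution broadening as a gap forms. He attributed this to states in the band tails, and argued that for large $U$ the spacings become Poissonian, with a semi-Poisson law for the spacing across the gap.

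The closing of the gap in the random matrix version of the model has been analyzed in detail (Brezin and Hikami, 1998; Cipolloni et al., 2019). The lattice model is different. Its relevant levels lie in a Lifshitz tail (Lifshitz, 1964), and its band edge is degenerate, being attained on whole lines in momentum space (Filonov and Kachkovskiy, 2018). Klopp and Wolff (2002) determined Lifshitz exponents at degenerate edges of two-dimensional continuum models. An exponent, however, fixes only the double logarithm of the integrated density of states. For the ordinary Laplacian the leading constant is also known (Biskup and König, 2001).

Less is known about individual levels. Germinet and Klopp (2013) obtained Poisson statistics for unfolded levels at a band edge when the integrated density of states exceeds $\exp(-E^{-\rho})$ with $\rho<1/d$. We shall see that this condition just fails here. Biskup and König (2016) obtained the Gumbel law for unbounded potentials with doubly exponential tails, leaving bounded potentials open (for a review see Astrauskas, 2016).

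In this paper we find the limit laws of the spacings in Shapiro's model, without unfolding, for every fixed $U>W$ and for $U$ growing as a power of $N$. We also find the shape of the states and the constant in the Lifshitz tail.

## 2. The Model

Let sublattice $B$ be the torus $(\mathbb Z/\ell\mathbb Z)^2$, with $N=\ell^2$ sites, and let $A$ consist of the centers of its cells. The model is

$$H_{ij}=(W_i+U_i)\delta_{ij}-t_{ij}.\tag{1}$$

Here $U_i=U$ on $B$ and $U_i=0$ on $A$. The hopping equals $t>0$ between a center and the four corners of its cell, and vanishes otherwise. The $W_i$ are independent and uniform on $[-W/2,W/2]$. Apart from the constant charging energy, the peak spacings are the differences of consecutive eigenvalues $\epsilon_1\le\dots\le\epsilon_{2N}$.

We assume $U>W$ and put

$$\tau=t^2/U,\qquad E_i^+=\epsilon_{N+i}-(U-W/2),\qquad E_i^-=W/2-\epsilon_{N+1-i}.$$

The central spacing is then $U-W+E_1^++E_1^-$, and the others are $E_{i+1}^\pm-E_i^\pm$.

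Let $V_i=W_i+W/2$, and let $T:\ell^2(B)\to\ell^2(A)$ sum over the corners of each cell. For $E>W-U$ the $A$-block of $H+W/2-U-E$ is negative definite. Its Schur complement is $h(E)-E$, where

$$h(E)=V_B+t^2T^*(U+E-V_A)^{-1}T\ge0 .$$

Hence $E_i^+\ge0$, and $E_i^+$ is the $i$-th eigenvalue of $h(E_i^+)$. Write $h=h(0)$, with eigenvalues $\lambda_i$. For $E\ge 0$ we have $(1+E/(U-W))^{-1}h\le h(E)\le h$, so

$$0\le\lambda_i-E_i^+\le\lambda_i^2/(U-W).\tag{2}$$

The holes, $E_i^-$, obey the same equations with $A$ and $B$ exchanged and $V$ replaced by $W-V$.

Inside any square, multiplication by $(-1)^{x+y}$ turns $T$, up to signs, into the mixed difference

$$D\psi(x,y)=\psi(x+1,y+1)-\psi(x+1,y)-\psi(x,y+1)+\psi(x,y).$$

The quadratic form of $h$ becomes

$$q(\psi)=\sum_{a\in A}c_a(D\psi)_a^2+\sum_{z\in B}V_z\psi_z^2,\qquad c_a=\frac{t^2}{U-V_a}\ge\tau .\tag{3}$$

We write $h_K$ for the restriction of this form to functions supported in $K$. Two sites of $B$ are *adjacent* if they share a cell. A *segment* is a set of consecutive sites in a row or column of $B$. A *string of length $n$* is the function equal to $\pm\sqrt{2/n}\cos(\pi(x-x_0)/n)$ on $\{|x-x_0|\le n/2,\ y=y_0\}$ and zero elsewhere, or its transpose.

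## 3. Results

Let $\Gamma_1^\pm<\Gamma_2^\pm<\dots$ be the points of two independent Poisson processes of unit intensity on $(0,\infty)$. Convergence as $N\to\infty$ means joint convergence in distribution, for both signs and finitely many $i$.

**Theorem 1.** *Fix $t>0$ and $U>W>0$. There are numbers $a_N$ such that*

$$\frac{E_i^\pm-a_N}{b_N}\to\log\Gamma_i^\pm,\qquad a_N\sim8\pi^2\tau\Big(\frac{\log\log N}{\log N}\Big)^2,\qquad b_N=16\pi^2\tau\,\frac{(\log\log N)^2}{(\log N)^3}.$$

*Up to alternating signs, each corresponding eigenvector is within $o(1)$ in norm, in probability, of a string of length $\log N/(2\log\log N)$. The integrated density of states $\mathcal N(E)$, counted from the edge of the gap, satisfies*

$$\log\mathcal N(E)\sim-\pi\sqrt{2\tau/E}\,\log(1/E),\qquad E\downarrow0.\tag{4}$$

Thus the non-central spacings become independent, and the $i$-th one on either side is exponential with mean $b_N/i$. This scale does not depend on $W$. The central spacing equals $U-W+2a_N+b_NX$, where $X\to\log(\Gamma_1^+\Gamma_1^-)$ has the limiting density

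$$p(x)=2e^xK_0(2e^{x/2}),$$

with $K_0$ the modified Bessel function. This is not semi-Poisson, however large the fixed $U$ may be.

Put $\mu_k=4\sin^2\frac{\pi}{2(k+1)}$.

**Theorem 2.** *Fix $t,W>0$ and let $U=N^\gamma$. Suppose that $k=1$ and $\gamma>1/2$, or that $k\ge2$ and $1/(k+1)<\gamma<1/k$. With $g_1=1$ and $g_k=2$ for $k\ge2$,*

$$\frac{E_i^\pm-2\tau\mu_k}{b_{N,k}}\to(\Gamma_i^\pm)^{1/k},\qquad b_{N,k}=\frac W2\left(\frac{k!}{g_k(k+1)^{k-2}N}\right)^{1/k}.$$

For $k=1$ this gives Shapiro's Poisson spacings and the semi-Poisson density $xe^{-x}$. For $k\ge2$ it gives neither. The threshold is therefore at $U=N^{1/2+o(1)}$, far above the estimate $U>t^2/W$ for neglecting the hopping.

The geometric input is the following inequality.

**Theorem 3.** *If $\psi:\mathbb Z^2\to\mathbb R$ is nonzero at exactly $k$ sites, then*

$$\|D\psi\|^2\ge2\mu_k\|\psi\|^2 .$$

*Equality holds if and only if the sites form a segment on which $\psi$ is proportional to $u_j=\sin\frac{\pi j}{k+1}$.*

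For the ordinary lattice Laplacian the optimal sets are asymptotically discs (Shlapentokh-Rothman, 2010). Here they are as thin as possible.

## 4. The Optimal Shape

### 4.1 Proof of Theorem 3

Replacing $\psi$ by $|\psi|$ can increase $\|D\psi\|$, so the usual symmetrization is not available. We compare instead with a one-dimensional function built from the sorted values of $D\psi$, in the spirit of Talenti (1976).

Let $\mu=\mu_k$ and $\kappa_p=u_{p+1}/u_p-1$. Note that $\kappa_p\ge0$ for $p\le k/2$. Completing the square on each bond gives, for $p+m\le k$,

$$\kappa_p\Phi_0^2+\sum_{j=1}^m(\Phi_j-\Phi_{j-1})^2\ge\mu\sum_{j=1}^m\Phi_j^2+\kappa_{p+m}\Phi_m^2,\tag{5}$$

with equality exactly when $\Phi_j\propto u_{p+j}$. For $p=0$ the first term is read as the constraint $\Phi_0=0$. The case $p=0$, $m=k$ is the Dirichlet inequality for a path.

Let $\psi_x=\psi(x,\cdot)$ be a column, $g_x$ its discrete gradient, and

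$$f_x=g_x-g_{x-1},\qquad O_x=\tfrac12\|g_x\|_1 .$$

Then $\|D\psi\|^2=\sum_x\|f_x\|^2$, and $O_x$ bounds the oscillation of $\psi_x$. Call the points of the support *sites*, and a maximal interval of sites in a column a *run*. Choose a nonempty column $x_0$ with at most $k/2$ sites strictly on each side.

*Side columns.* Let column $x<x_0$ contain $m\ge1$ sites, with $p$ sites to its left. Let $v_1\le\dots\le v_m$ be the moduli of its values. Order its bonds $\beta_1,\beta_2,\dots$ by decreasing $|g_x|$.

Take a run containing a value of modulus at least $v_j$, and walk in from both ends until such a value is met. The two walks use at most $j+1$ bonds. Hence

$$2v_j\le\sum_{i\le j+1}|g_x(\beta_i)|\le2O_{x-1}+\sum_{i\le j+1}|f_x(\beta_i)|.\tag{6}$$

Define $\Phi_j=O_{x-1}+\frac12\sum_{i\le2j}|f_x(\beta_i)|$. Then $\Phi_j\ge v_j$ by (6). Also $\Phi_m\ge O_x$, because $g_x$ has at most $2m$ nonzero entries. Finally, $\sum(\Phi_j-\Phi_{j-1})^2\le\frac12\|f_x\|^2$. So (5) gives

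$$\kappa_pO_{x-1}^2+\tfrac12\|f_x\|^2\ge\mu\|\psi_x\|^2+\kappa_{p+m}O_x^2 .\tag{7}$$

This is trivially true for empty columns as well. The columns to the right of $x_0$ are treated by reflection.

*The central column.* Let it contain $m$ sites, with $p$ sites to the left and $p'$ to the right. Put $\alpha=O_{x_0-1}$ and $\chi=\psi_{x_0}-\psi_{x_0-1}$. On each run of $\psi_{x_0}$, let a tilde denote subtraction of the linear interpolation between the two zeros of $\psi_{x_0}$ bounding the run. Then

$$\psi_{x_0}=\tilde\psi_{x_0-1}+\tilde\chi,\qquad|\tilde\psi_{x_0-1}|\le\alpha .$$

List the values $\alpha+|\tilde\chi|$, run after run, as $\Phi_1,\dots,\Phi_m$, and set $\Phi_0=\Phi_{m+1}=\alpha$. These numbers dominate $|\psi_{x_0}|$, and $\sum(\Phi_j-\Phi_{j-1})^2\le\|f_{x_0}\|^2$. Therefore

$$2\kappa_p\alpha^2+\|f_{x_0}\|^2\ge\nu_p\|\psi_{x_0}\|^2,\tag{8}$$

where $\nu_p$ is the minimum of

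$$2\kappa_p\Phi_0^2+\sum_{j=1}^{m+1}(\Phi_j-\Phi_{j-1})^2$$

under the conditions $\Phi_0=\Phi_{m+1}$ and $\sum_1^m\Phi_j^2=1$. The reflected inequality holds with $\nu_{p'}$.

We claim that $\nu_p+\nu_{p'}\ge2\mu$. A minimizer can be taken nonnegative and symmetric. It is then proportional to $\cos\omega(j-\frac{m+1}2)$, with $\nu_p=2-2\cos\omega$ and $0\le\omega\le\pi/(m+1)$. Normalize its middle entries to 1. Its mass $w_p=\sum_1^m\Phi_j^2$ is then nonincreasing in $\omega$.

Join the left half of the minimizer for $p$ to the right half of the one for $p'$, and continue on both sides by multiples of $u$. The Dirichlet inequality for the resulting path of $k$ sites, with the equality case of (5) on the outer parts, gives

$$(\nu_p-\mu)w_p+(\nu_{p'}-\mu)w_{p'}\ge0 .$$

The smaller $\nu$ carries the larger weight, so the claim follows. Adding (7) over both sides and half of each inequality (8), we obtain $\frac12\|D\psi\|^2\ge\mu\|\psi\|^2$.

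*Equality.* Suppose that (7) is an equality with $m\ge2$. Then $\Phi_2>\Phi_1$ and $|f_x(\beta_3)|=|f_x(\beta_4)|>0$. By (6), $\Phi_2>v_2$, a contradiction. For $m=1$, equality forces $f_x$ to vanish away from the two bonds at the site, so $\psi_{x-1}$ is supported at the same height. For $m=0$ it forces $\psi_{x-1}=0$. Thus the left part, if present, is a horizontal segment at some height $y_1$, ending in column $x_0-1$.

In that case equality in (8) requires either $f_{x_0}=0$ (if $\nu_p=0$), or $|\tilde\psi_{x_0-1}|=\alpha$ at every site of the central column (if $\nu_p>0$). Either condition makes the central column a single site at height $y_1$. The same holds on the right. So the support lies in one row or one column, and (5), applied to each run, finishes the proof. ∎

### 4.2 Functions with tails

Eigenfunctions do not vanish outside a small set, so we need a stable version of Theorem 3. The proof follows the concentration-compactness scheme (Lions, 1984; Brezis and Lieb, 1983).

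**Proposition 1.** *Let $n\to\infty$ along a sequence, and suppose*

$$\|\psi_n\|=1,\qquad|S_n|\le(1+o(1))n,\qquad\|\psi_n1_{S_n^c}\|\to0 .$$

*Then $\liminf n^2\|D\psi_n\|^2\ge2\pi^2$. If $n^2\|D\psi_n\|^2\to2\pi^2$, there are strings $\sigma_n$ of length $n$ with*

$$\|\psi_n-\sigma_n\|+n\|D(\psi_n-\sigma_n)\|\to0 .$$

*Proof.* Let $c_*$ be the infimum of the lower limit over all such sequences. Strings show that $c_*\le2\pi^2$, and a diagonal argument shows that $c_*$ is attained. Take any sequence with $n^2\|D\psi_n\|^2\to c_*$. It suffices to show that $c_*=2\pi^2$ and that a subsequence is close to strings.

*Step 1: a rectangle carries mass.* Let $S'=\{z\in S_n:|\psi_n(z)|\ge1/(4\sqrt n)\}$, so that $\|\psi_n1_{S'}\|^2\ge15/16-o(1)$. The symbol of $D$ has modulus at least $4|p_1p_2|/\pi^2$. Hence, for a large fixed $L$, the Fourier projection $P$ on $\{|p_1p_2|\le L/n\}$ satisfies $\|1_{S'}P\psi_n\|\ge1/2$.

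Split this region dyadically in $p_1$ into disjoint sets

$$\Omega_j\subset\{|p_1|\le\pi2^{-j},\ |p_2|\le C2^j/n\},\qquad0\le j\le\log_2n,$$

with projections $P_j$. The Hilbert–Schmidt norm and Parseval's identity give

$$\|P_i1_{S'}P_j\|^2\le C|S'|\sup_\zeta|\Omega_i\cap(\Omega_j+\zeta)|\le C2^{-|i-j|}.$$

Let $\eta n$ be the largest number of points of $S'$ in a rectangle with sides $a=2^j$ and $b=\lceil n2^{-j}\rceil$, over all $j$. On such a rectangle the one-dimensional Sobolev inequality, used twice, gives

$$\max\phi^2\le\frac Cn\sum\big(\phi^2+a^2(\nabla_1\phi)^2+b^2(\nabla_2\phi)^2+a^2b^2(D\phi)^2\big).$$

Summing over a tiling, for $\phi=P_j\phi$, yields $\|1_{S'}P_j\|^2\le C\eta$. Consequently

$$\tfrac14\le C\sum_{d\in\mathbb Z}\min(\eta,2^{-|d|/2})\le C\sqrt\eta .$$

So some rectangle with $n\le ab\le2n$ carries a fixed fraction of $\|\psi_n\|^2$.

*Step 2: a limit profile.* Translate this rectangle to the origin, and assume $b\le a$. Along a subsequence, either $b\to\infty$ or $b$ is bounded; in the latter case reset $b=1$. Regard $\sqrt n\,\psi_n$ as a step function of $X=bx/n$ and $Y=y/b$. The limiting space is $\mathbb R^2$ in the first case and $\mathbb R\times\mathbb Z$ in the second.

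These functions are precompact in $L^2_{\rm loc}$. To see this, use the scaled frequencies $p_1'=np_1/b$ and $p_2'=bp_2$, and a large $L$.

- The part with $|p_1'p_2'|>L$ has norm $O(1/L)$.
- In the rest, if one frequency exceeds $L^2$, the other is below $1/L$. By Bernstein's inequality in that variable, this part has norm $O(L^{-1/2})$ on bounded sets.
- What remains has bounded difference quotients.

We obtain a local limit $\Psi\ne0$. The rescaled $nD\psi_n$ converge weakly to $\Psi_{12}=\partial_1\partial_2\Psi$, where $\partial_2$ is a difference on $\mathbb R\times\mathbb Z$. The norm of $\Psi$ outside the rescaled $S_n$ tends to zero. In particular, $\Sigma=\{\Psi\ne0\}$ has measure $m\le1$.

*Step 3: the limit inequality.* Let $s(X)$ be the measure of the section of $\Sigma$ at $X$. For almost every rectangle, the integral of $\Psi_{12}$ is the alternating sum of the corner values of $\Psi$.

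On $\mathbb R^2$, apply this to small squares with corners outside $\Sigma$, around a density point of $\Sigma^c$. It shows that $\Psi_{12}=0$ almost everywhere off $\Sigma$. On $\mathbb R\times\mathbb Z$, $\Psi_{12}$ vanishes almost everywhere where both neighboring rows vanish. Thus $\Psi_{12}(X,\cdot)$ is supported on a set of measure at most $s(X)$ in the first case, and $2s(X)$ in the second. In particular $\Psi_{12}$ is integrable.

Sending three corners to infinity outside $\Sigma$, we find that $\pm\Psi(X,Y)$ is the integral of $\Psi_{12}$ over each of the four quadrants at $(X,Y)$. Put

$$G(X)=\tfrac12\int|\Psi_{12}|\,dY,\qquad M(X)=\min\Big(\int_{-\infty}^XG,\ \int_X^\infty G\Big).$$

Then $|\Psi|\le M$ and $G^2\le\frac s2\int\Psi_{12}^2\,dY$. In the variable $u=\int_{-\infty}^Xs$, the function $M$ vanishes at $0$ and $m$, and $|M_u|=G/s$. Hence

$$\|\Psi\|^2\le\int_0^mM^2du\le\frac{m^2}{\pi^2}\int_0^mM_u^2\,du\le\frac{m^2}{2\pi^2}\|\Psi_{12}\|^2.\tag{9}$$

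On $\mathbb R^2$ the last step has a spare factor 2, so equality requires $\mathbb R\times\mathbb Z$. It also requires $M\propto\sin(\pi u/m)$ and $|\Psi|=M$ on $\Sigma$. The rows of $\Psi$ are continuous, so on the interval $\{M>0\}$ each row equals $0$ or $\pm M$. Thus $s$ is constant there.

Since $\Psi_{12}(X,\cdot)$ must have $2s$ nonzero entries, no two occupied rows are neighbors. Then $2sM=\sum_y|\partial_2\Psi|\le2M$, so $s=1$. Equality in (9) therefore means that $\Psi$ is half a period of a cosine on one row.

*Step 4: splitting.* Smooth functions of compact support are dense in the graph norm of $\partial_1\partial_2$. So there are lattice functions $\phi_n$ such that the rescaled $\phi_n$ and $nD\phi_n$ converge strongly to $\Psi$ and $\Psi_{12}$. The remainder $r_n=\psi_n-\phi_n$ satisfies

$$\|r_n\|^2\to1-\|\Psi\|^2,\qquad n^2\|Dr_n\|^2\to c_*-\|\Psi_{12}\|^2,\qquad\|r_n1_{S_n^c}\|\to0 .$$

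The definition of $c_*$, applied to $r_n$, gives $\|\Psi_{12}\|^2\le c_*\|\Psi\|^2$. Comparison with (9) yields $c_*=2\pi^2$, $m=1$, and equality in (9).

The segment supporting $\Psi$ therefore contains all but $o(n)$ points of $S_n$, and $r_n\to0$ on it. So $r_n$ is concentrated on $o(n)$ sites. The lower bound just proved, with $\varepsilon n$ in place of $n$, gives $\limsup\|r_n\|^2\le\varepsilon^2$ for every $\varepsilon>0$. Hence $\|\Psi\|=1$ and $\|\Psi_{12}\|^2=c_*$, and both convergences are strong. ∎

## 5. Growing Interaction

We now prove Theorem 2. Here $\tau=t^2N^{-\gamma}$ and $c_a=\tau+O(\tau^2)$. Fix a small $\varepsilon>0$ and put $v=N^{-1/(k+1)-\varepsilon}$, so that $\tau$ and $b_{N,k}$ are both $o(v)$.

Call the connected components of $\{z\in B:V_z\le v\}$ *clusters*. Since $Nv^{k+1}\to0$, with probability tending to one every cluster has at most $k$ sites. Let $m_K>v$ be the smallest potential adjacent to a cluster $K$.

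The coupling between $z\in K$ and an adjacent site $z'\notin K$ is bounded by

$$C\tau|\psi_z\psi_{z'}|\le\tfrac1{16}V_{z'}\psi_{z'}^2+C'\tau^2\psi_z^2/m_K .$$

Each $z'$ has eight neighbors. Therefore

$$h\ge\bigoplus_K(h_K-C\tau^2/m_K)\oplus v/2 ,$$

while restriction to the clusters bounds the eigenvalues from above. So the low eigenvalues of $h$ lie between those of the direct sums of $(V+\tau D^*D)_K\pm C\tau^2/m_K$. Each of these errors is $o(\tau)$.

For $k\ge2$ we have $b_{N,k}=o(\tau)$. By Theorem 3, all cluster eigenvalues exceed $2\tau\mu_k+c\tau$, with $c>0$, except the lowest eigenvalues of segments of $k$ sites. Write the latter as $2\tau\mu_k+y_K$. Monotonicity and first-order perturbation theory give $y_K\ge c\min(\tau,\max_KV)$ and, when $\max_KV=o(\tau)$,

$$y_K=(1+o(1))\sum_j\phi_j^2V_j,\qquad\phi_j^2=\frac{2u_j^2}{k+1}.$$

For $k=1$, simply $y_K=V$.

The expected number of such clusters with $\max_KV\le N^\varepsilon\tau^2/m_K$ is at most

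$$CN\int_v^W(N^\varepsilon\tau^2/u)^k\,du\le CN^{1+k\varepsilon}\tau^{k+1}\log N\to0 .$$

Thus, with probability tending to one, all the errors are $o(y_K)$. The error (2) is $o(b_{N,k})$.

There are $g_kN$ segments of $k$ sites, and $\prod_j\phi_j^2=2^{-k}(k+1)^{2-k}$. By the formula for the volume of a simplex, the expected number with $\sum\phi_j^2V_j\le xb_{N,k}$ is

$$\frac{g_kN\,(xb_{N,k}/W)^k}{k!\prod_j\phi_j^2}=x^k .$$

Disjoint segments are independent, and the expected number of overlapping pairs satisfying this condition is $O(Nb_{N,k}^{k+1})\to0$. Poisson approximation for locally dependent events (Arratia et al., 1989) now gives a Poisson process with mean measure $d(x^k)$. The corresponding sums for the holes involve only potentials on $A$, so they are independent of these. ∎

## 6. Fixed Interaction

We turn to Theorem 1. As in Biskup and König (2016), the dot is reduced to independent squares, and the tail of the lowest level is probed by deforming the potential where the state lives. With a bounded potential, the effect of this deformation depends on a subleading quantity, the potential energy of the state. We determine it by cutting and pasting the string.

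We use the localization formula (Simon, 1983). Suppose that $\sum\chi_j^2=1$ and $\sum_j(\chi_j(z)-\chi_j(z'))^2\le C/r^2$ for adjacent $z,z'$. Then

$$\Big|q(\psi)-\sum_jq(\chi_j\psi)\Big|\le Cr^{-2}\|\psi\|^2.\tag{10}$$

This follows because the entries of $h-\sum\chi_jh\chi_j$ are $\frac12h_{zz'}\sum_j(\chi_j(z)-\chi_j(z'))^2$.

In Sections 6.1–6.3 we let $E\to0$ and put $n=\pi\sqrt{2\tau/E}$. We take a square $Q$ of side $R=n^{4+o(1)}$, and write

$$F(E)=\mathbb P(\lambda_1(h_Q)\le E).$$

### 6.1 The probability of a low level

Take a segment of $k=\lceil(1+\varepsilon)n\rceil$ sites. Require $V\le\varepsilon^2E$ on it, and $V\le\varepsilon^2$ on the $2k+2$ cells touching it. For small $\varepsilon$ the sine function on the segment then has energy at most $E$. Hence $\log F(E)\ge-(2+o(1))n\log n$.

For the converse, put $v=n^{-1/2}$ and $\theta=E\log n$. Let $\mathcal C$ be the union of those clusters of $\{z\in Q:V_z\le v\}$ that have at least $\log n$ sites. Put

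$$S=\mathcal C\cap\{V\le\theta\},\qquad S'=\mathcal C\cap\{V\le\theta/2\}.$$

Suppose that $\|\psi\|=1$ and $q(\psi)\le E$. Then $\|\psi1_{V>v}\|^2\le E/v$, and therefore $\|D(\psi1_{V\le v})\|^2\le CE/v$. Distinct clusters touch disjoint sets of cells. Applying Theorem 3 to each small cluster, we get

$$\|\psi1_{\mathcal C^c}\|^2\le Cn^{-3/2}\log^2n .\tag{11}$$

Also $\|\psi1_{V>\theta/2}\|^2\le2/\log n$ and $n^2\|D\psi\|^2\le2\pi^2$. Proposition 1 thus shows that

$$|S'|\ge(1-o(1))n,\tag{12}$$

uniformly over configurations with $\lambda_1\le E$.

For a small constant $\beta$, let $Z=(\beta/\theta)^{|S|}(\beta/v)^{|\mathcal C\setminus S|}$. Sum over the possible sets $\mathcal C$. Each site contributes a factor of at most $2\beta/W$ to the expectation, and at most $64^j$ connected sets of $j$ sites contain a given site. Hence

$$\mathbb EZ\le\exp\Big(R^2\sum_{j\ge\log n}(128\beta/W)^j\Big)\le2 .$$

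On the other hand,

$$\log Z=\big((2+o(1))|S|+(\tfrac12+o(1))|\mathcal C\setminus S|\big)\log n .$$

Markov's inequality and (12) give the matching upper bound, so

$$\log F(E)\sim-2n\log n.\tag{13}$$

The same argument shows that, if $\varepsilon_n\to0$ slowly enough, the event

$$\mathcal G=\{\lambda_1\le E,\ |\mathcal C|\le(1+\varepsilon_n)n\}$$

has probability $(1-o(1))F(E)$.

On $\mathcal G$, Proposition 1 applies to every unit $\psi$ with $q(\psi)\le E$. It gives a string $\sigma$ of length $n$ such that

$$\|\psi-\sigma\|+n\|D(\psi-\sigma)\|=o(1).\tag{14}$$

The segment supporting $\sigma$ differs from each of $S'$, $S$ and $\mathcal C$ by $o(n)$ sites. So all such $\psi$ are close, up to sign, to the same string, and no two of them are orthogonal. Consequently

$$\mathbb P(\lambda_2(h_Q)\le E)=o(F(E)).\tag{15}$$

### 6.2 Lengthening and shortening the string

**Lemma 1.** *Let $m=\lfloor n^{3/4}\rfloor$. For fixed $\delta>0$ and small $E$,*

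$$F\big(E[1-(2-\delta)m/n]\big)\ge n^{-(2+\delta)m}F(E),\tag{16}$$

$$F\big(E[1+(2+\delta)m/n]\big)\ge n^{(2-\delta)m}F(E).\tag{17}$$

*Proof.* On $\mathcal G$ let $\psi$ be the ground state. By symmetry, at the cost of a factor 2 in probability, we may take its string horizontal, with center $(x_0,y_0)$. Write $\psi_0(x)=\psi(x,y_0)$ and fix a small $\rho>0$. All but $o(n)$ of the columns $x$ with $|x-x_0|\le\rho n$ have the following properties, where $x'=x+m$.

1. In columns $x$ and $x'$, the sum of $\psi^2$ off the row $y_0$ is at most $n^{-7/3}$.
2. $|n\psi_0(x)^2-2|\le C\rho$.
3. The sum of $\psi^2$ over columns $x+1,\dots,x'$ is at most $(2+\rho)m/n$.
4. The sum of $(D\psi)^2$ between columns $x$ and $x'+1$ is at most $C\rho^2m/n^3$.
5. At least $(1-\rho)m$ of the sites $(x+1,y_0),\dots,(x',y_0)$ have $V\le\theta$.

Property 1 follows from (11), because only $o(n)$ points of $\mathcal C$ lie off the row. Properties 2–4 follow from (14) by averaging over $x$, since $|D\sigma|\le C\rho n^{-3/2}$ in this window. Property 5 holds because $S$ misses only $o(n)$ sites of the segment.

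Hence, for some deterministic pair $(x,y_0)$, all five properties hold on an event of probability at least $F(E)/(4R^2)$. Note that $n^{-7/3}=o(Em/n)$.

*Lengthening.* After column $x$, insert $m$ new columns of $A$ and of $B$, with independent potentials. With probability $(\rho E/W)^m$, the $m$ new sites in row $y_0$ have $V\le\rho E$.

Define a trial function by placing $\psi_0(x)$ on these sites and zero on the other new sites. The exception is the last new column, which is a full copy of column $x$. By property 1, $q$ increases by at most $\rho Em\psi_0(x)^2+Cn^{-7/3}$. The squared norm increases by at least $m\psi_0(x)^2$. So the Rayleigh quotient is at most $E[1-(2-C\rho)m/n]$.

The new domain is an $(R+m)\times R$ rectangle. Apply (10) with two cutoffs, each supported in an $R\times R$ square. This costs $O(R^{-2})$ in energy and a factor 2 in probability. Since $(\rho E/W)^m/(8R^2)=n^{-(2+o(1))m}$, we obtain (16).

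*Shortening.* Remove columns $x+1,\dots,x'$ of $B$, and the $m$ columns of $A$ between $x$ and $x'$. Sum $D\psi$ along the cells just above row $y_0$. Properties 1 and 4 give

$$|\psi_0(x')-\psi_0(x)|\le C\rho\, mn^{-3/2}.$$

Thus $\kappa=\psi_0(x)/\psi_0(x')=1+O(\rho m/n)$.

Use $\psi$ to the left of the cut and $\kappa\psi$ to the right. At the junction, the new mixed difference is $\kappa$ times the old one between $x'$ and $x'+1$, plus a vector of norm $O(n^{-7/6})$. By property 4 this costs $o(Em/n)$ in energy. By property 3 the Rayleigh quotient is at most

$$E'=E[1+(2+C\rho)m/n].$$

The remaining potentials are independent of the removed ones, and they occupy a rectangle smaller than $Q$. Property 5 has probability at most $2^m(\theta/W)^{(1-\rho)m}$. Therefore

$$F(E)/(4R^2)\le2^m(\theta/W)^{(1-\rho)m}F(E'),$$

which gives (17) for small $\rho$. ∎

### 6.3 The scale of the fluctuations

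**Lemma 2.** *Let $b(E)=E/(n\log n)$. For every real $x$,*

$$F(E+xb(E))/F(E)\to e^x .$$

*Proof.* On $\mathcal G$ let $\mathcal V=\sum_{z\in S}V_z\psi_z^2$, where $\psi$ is the ground state. For $0<\eta=o(1)$ and $w>0$ we claim

$$F(E+\eta w)\ge e^{(1-o(1))\eta n}\,\mathbb P(\mathcal G,\ \mathcal V\le w),\tag{18}$$

$$F(E-\eta w)\ge e^{-(1+o(1))\eta n}\,\mathbb P(\mathcal G,\ \mathcal V\ge w).\tag{19}$$

For (19), multiply the potentials on $S$ by $1-\eta$. This leaves $S$ unchanged, so the map of configurations is injective. Its Jacobian is $(1-\eta)^{|S|}$, and it lowers $\lambda_1$ by at least $\eta\mathcal V$.

For (18), apply on $S$ the increasing bijection of $[0,\theta]$ with slope $1+\eta$ on the first half and $1-\eta$ on the second. Again $S$ is unchanged. The Jacobian is $(1+\eta)^{|S'|}(1-\eta)^{|S\setminus S'|}$, and $\lambda_1$ rises by at most $\eta\mathcal V$. Both claims follow, since $|S|$ and $|S'|$ equal $(1+o(1))n$ on $\mathcal G$.

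Put $w_0=E/\log n$ and fix $0<\zeta<1$. In (18) take $w=(1-\zeta)w_0$ and $\eta w=(2-2\delta)Em/n$. Then apply (16) at the energy $E+\eta w$, which brings the energy back below $E$. The result is

$$F(E)\ge n^{m\left[\frac{2-2\delta}{1-\zeta}-2-\delta-o(1)\right]}\,\mathbb P(\mathcal G,\ \mathcal V\le(1-\zeta)w_0).$$

Similarly, (19) with $w=(1+\zeta)w_0$ and $\eta w=(2+2\delta)Em/n$, followed by (17), gives

$$F(E)\ge n^{m\left[2-\delta-\frac{2+2\delta}{1+\zeta}-o(1)\right]}\,\mathbb P(\mathcal G,\ \mathcal V\ge(1+\zeta)w_0).$$

Both exponents are positive when $\delta$ is small compared with $\zeta$. Hence, conditionally on $\lambda_1\le E$, the ratio $\mathcal V/w_0$ tends to 1 in probability.

Now use (18) for $x>0$, with $w=(1+\zeta)w_0$, and (19) for $x<0$, with $w=(1-\zeta)w_0$. In both cases take $\eta w=|x|b(E)$. Letting $\zeta\to0$, we obtain

$$\liminf F(E+xb(E))/F(E)\ge e^x .$$

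Apply the same bound at the energy $E+xb(E)$, with $-x'$ in place of $x$, where $x'>x$. Since $b$ changes only by a factor $1+o(1)$, and $F$ is monotone, the upper limit is at most $e^{x'}$. Let $x'\downarrow x$. ∎

### 6.4 The whole dot

Take $R=\lceil\log^4N\rceil$ and $r=\lceil\log^2N\rceil$. Place $M=\lfloor\ell/(R+2)\rfloor^2$ squares $Q_j$ of side $R$ on a grid of period $R+2$. For the holes use the same squares shifted by $(\frac12,\frac12)$. Different $j$ involve disjoint sets of potentials.

Let $a_N=\inf\{E:MF(E)\ge1\}$. By (13),

$$n(a_N)\sim\frac{\log N}{2\log\log N}.$$

This gives the stated asymptotics of $a_N$. It also gives $b(a_N)\sim b_N$ and $R=n^{4+o(1)}$. By Lemma 2,

$$MF(a_N+xb_N)\to e^x .$$

Second eigenvalues are negligible by (15). The event that a square has a low particle level is decreasing in all the $V_i$, while the corresponding hole event is increasing. By the inequality of Harris (1960), their joint probability is at most $F^2$. So the rescaled particle and hole levels of the squares converge to two independent Poisson processes with intensity $e^xdx$. The ordered points of these processes are $\log\Gamma_i^\pm$.

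It remains to compare the squares with the torus. Restriction gives $\lambda_i(h)\le\lambda_i(\bigoplus h_{Q_j})$. For the converse, take a partition of unity as in (10), with supports in squares of side $r$. Merge, by adding squares, the functions supported within a common $Q_j$. At most $CN/(rR)$ small squares remain.

Each $Q_j$ contains at least $c(R/r)^2$ independent squares of side $r$. Hence a small square has a level below $E=a_N+xb_N$ with probability at most $C(r/R)^2F(E)$. The probability that any of the remaining small squares has such a level is therefore $O(r/R)$.

The map $\psi\mapsto(\chi_j\psi)_j$ is an isometry. By (10) and the min-max principle, with probability tending to one,

$$\lambda_i(h)\ge\lambda_i\Big(\bigoplus h_{Q_j}\Big)-Cr^{-2}.$$

Both $r^{-2}$ and the error (2) are $o(b_N)$. This proves the limit law.

Next consider the eigenvector of $H$ belonging to $E_i^+$. Its $B$-component is the $i$-th eigenvector of $h(E_i^+)$, and its $A$-component has norm $O(\sqrt{E_i^+})$. The ground states of the lowest squares are orthonormal. Their Rayleigh quotients for $h(E_i^+)$ agree with its lowest eigenvalues up to $o(b_N)$, while these eigenvalues are separated on the scale $b_N$, in probability. Expanding in eigenvectors, successively from the lowest, shows that each of these ground states is within $o(1)$ of the corresponding eigenvector. By (14) it is close to a string.

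Finally, take $R=\lceil n^4\rceil$. Restriction to disjoint squares, and (10) with overlapping squares together with (2), give

$$F(E)/(R+1)^2\le\mathcal N(E)\le CF(E+CE^2+CR^{-2}).$$

With (13) this proves (4), and completes the proof of Theorem 1. ∎

## 7. Conclusions

Shapiro's attribution of the large fluctuations to tail states is confirmed for $U>W$: at fixed $U$ the spacings next to a magic number exceed the mean level spacing by a factor $N^{1-o(1)}$. The hopping, however, cannot be neglected in a large dot unless $U$ is at least of order $N^{1/2+o(1)}$. Below that scale the added electron spreads along a segment. It covers $k$ sites when $1/(k+1)<\gamma<1/k$, and about $\log N/(2\log\log N)$ sites at fixed $U$. This length determines the spacing law.

Several cases are not covered: $U\le W$, the exponents $\gamma=1/k$ with $k\ge2$, and $U\to\infty$ more slowly than any power of $N$. The asymptotic parameter in Theorem 1 grows only logarithmically with $N$, so the theorem is not a quantitative description of the histograms at $N=64$. All the results concern the single-particle model (1), and not the interacting Hamiltonian which motivated it.

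## References

- Alhassid, Y., 2000, Rev. Mod. Phys. **72**, 895.
- Arratia, R., Goldstein, L., and Gordon, L., 1989, Ann. Probab. **17**, 9.
- Astrauskas, A., 2016, Probab. Surveys **13**, 156.
- Biskup, M., and König, W., 2001, Ann. Probab. **29**, 636.
- Biskup, M., and König, W., 2016, Commun. Math. Phys. **341**, 179.
- Brezin, E., and Hikami, S., 1998, Phys. Rev. **E58**, 7176.
- Brezis, H., and Lieb, E., 1983, Proc. Amer. Math. Soc. **88**, 486.
- Cipolloni, G., Erdős, L., Krüger, T., and Schröder, D., 2019, Pure Appl. Anal. **1**, 615.
- Filonov, N., and Kachkovskiy, I., 2018, Acta Math. **221**, 59.
- Germinet, F., and Klopp, F., 2013, Ann. Henri Poincaré **14**, 1263.
- Harris, T.E., 1960, Proc. Camb. Phil. Soc. **56**, 13.
- Klopp, F., and Wolff, T., 2002, J. Anal. Math. **88**, 63.
- Lifshitz, I.M., 1964, Adv. Phys. **13**, 483.
- Lions, P.-L., 1984, Ann. Inst. H. Poincaré **C1**, 109.
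- Shapiro, B., 2000, *A Model for Addition Spectra in Quantum Dots*, arXiv preprint.
- Shlapentokh-Rothman, Y., 2010, arXiv:1008.4092.
- Simon, B., 1983, Ann. Inst. H. Poincaré **A38**, 295.
- Sivan, U., Berkovits, R., Aloni, Y., Prus, O., Auerbach, A., and Ben-Yoseph, G., 1996, Phys. Rev. Lett. **77**, 1123.
- Talenti, G., 1976, Ann. Scuola Norm. Sup. Pisa **3**, 697.
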